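# CHARACTER DEGREES, ORBIT SIZES AND THE FITTING SUBGROUP

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

All groups in this paper are finite, logarithms are to the base $2$, and ${\rm cd}(G)$ is the set of irreducible character degrees of $G$. Taketa's argument shows that the derived length ${\rm dl}(G)$ of an M-group is at most $|{\rm cd}(G)|$, and D. Gluck **[2]** obtained the bound $2|{\rm cd}(G)|$ for all solvable groups. The true rate of growth is expected to be far slower. The *logarithmic conjecture* predicts that ${\rm dl}(G)\le a\log|{\rm cd}(G)|+b$ for solvable $G$, with absolute constants $a$ and $b$. (See Section 4 of **[9]**.)

The deepest result in this direction is due to T. M. Keller. In a series of three papers **[7]**, he proved a logarithmic bound for ${\rm dl}(G/{\bf F}(G))$, where ${\bf F}(G)$ is the Fitting subgroup. His theorem has two limitations. It applies only when the whole group is solvable. Also, it does not reduce the conjecture to $p$-groups, since it gives no control over the number of character degrees of ${\bf F}(G)$. Our purpose is to remove both limitations.

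We work in the relative setting of I. M. Isaacs and G. Knutson **[6]**. For $N\triangleleft G$, let ${\rm cd}(G|N)$ be the set of degrees of those $\chi\in{\rm Irr}(G)$ with $N\not\subseteq\ker\chi$, and let $n=|{\rm cd}(G|N)|$. They showed that a solvable $N$ has Fitting height at most $n$ and derived length at most $n(n+1)/2$. (For recent refinements, see **[1]**.) Above the Fitting subgroup, we obtain an exponentially better bound, and we need neither $G$ nor $N$ to be solvable. In the following statements, $c$ is an absolute constant.

**THEOREM A.** *Let $1<N\triangleleft G$ and $n=|{\rm cd}(G|N)|$. Then every solvable subgroup of $N/{\bf F}(N)$ has derived length at most $c\log(2n)$. In particular, if $N$ is solvable, its Fitting height is at most $1+c\log(2n)$.*

The order of magnitude is best possible. An iterated permutational wreath product of $h$ cyclic groups, alternately of orders $2$ and $3$, has Fitting height $h$. Its order is $2^a3^b$ with $a+b<3^h$, and so it has at most $9^h$ character degrees.

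The proof also limits the size of generating sets. The *rank* ${\rm rk}(X)$ is the least $d$ such that all subgroups of $X$ can be generated by $d$ elements.

**THEOREM B.** *If $N$ is solvable in Theorem A, then ${\rm rk}(N/{\bf F}(N))\le(2n)^c$.*

Our third theorem carries the hypothesis on degrees down to $p$-groups.

**THEOREM C.** *Let $G$ be solvable with $|{\rm cd}(G)|=k$, and let $p$ be a prime. Then the $p$-part of $|G:{\bf O}_{p',p}(G)|$ is at most $p^{(2k)^c}$, and the $p$-group ${\bf O}_{p',p}(G)/{\bf O}_{p'}(G)$ has at most $(2k)^c$ character degrees.*

The groups $SL(2,2^f)$ with $f\ge2$ have four degrees, and they show that solvability is needed for the bounds on rank and index.

Let $g(k)$ be the largest derived length of a group of prime power order with at most $k$ character degrees.

**COROLLARY D.** *If $G$ is solvable and $k=|{\rm cd}(G)|$, then*
$${\rm dl}(G)\le g\big((2k)^c\big)+c\log(2k).$$
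*Thus the logarithmic conjecture holds for all solvable groups if and only if it holds for groups of prime power order.*

We have not been able to settle the conjecture for $p$-groups. It is known for normally monomial groups of maximal class **[12]**.

All of these results depend on the following orbit theorem. Keller proved it for solvable $G$. Our proof is short and does not use his work, although we make no attempt to match his explicit constants.

**THEOREM E.** *Let an arbitrary group $G$ act faithfully and completely reducibly on a nonzero finite vector space, with $m$ different orbit sizes on nonzero vectors. Then every solvable normal subgroup of $G$ has derived length at most $c\log(2m)$.*

The classification of simple groups is used only in Lemma 5.2, which is needed only for nonsolvable $N$ in Theorem A.

We finish with some conventions. We write ${\rm poly}(x)$ for a quantity bounded by $(2x)^c$ for some absolute $c$. Constants implied by the $O$-notation are also absolute. Let $\delta(X)$ be the largest derived length of a solvable subgroup of $X$. This invariant does not increase on passing to subgroups or quotients (for quotients, take a minimal supplement). It is subadditive in extensions, and on a direct product it is the maximum of its values on the factors. By **[10]**, we have $\delta(GL(d,q))=O(\log 2d)$ uniformly in $q$, and so the same bound holds for $\delta({\rm Sym}(d))$.

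## 2. Abelian normal subgroups.

Our modules are finite vector spaces over the field of prime order $p$. We write $m(G,V)$ for the number of different sizes of $G$-orbits on $V-\{0\}$. Subscripts on a group denote stabilizers, taken setwise in the case of a set.

**(2.1) LEMMA.** *Let $V$ be a $G$-module, let $R\triangleleft G$, and let $W$ be an irreducible $R$-submodule. Then $G_w\subseteq G_W$ for $0\ne w\in W$. Hence $m(G_W,W)\le m(G,V)$.*

**Proof.** The $R$-submodule generated by $w$ is $W$, so $G_w$ stabilizes $W$. The $G$-orbit of $w$ is therefore $|G:G_W|$ times as large as its $G_W$-orbit. ∎

For the rest of this section, $G$ acts faithfully and irreducibly on $V$, we put $m=m(G,V)$, and $A\triangleleft G$ is abelian. Let $V=\bigoplus_{\omega\in\Omega}V_\omega$ be the decomposition into $A$-homogeneous components. Then $G$ is transitive on $\Omega$. If $K_\omega={\bf C}_A(V_\omega)$, then $A/K_\omega$ is cyclic, and ${\bf C}_A(u)=K_\omega$ whenever $0\neq u\in V_\omega$. We call such vectors $u$ *pure*.

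If $U$ is a nonempty set of pure vectors lying in distinct components, then $G_U$ is the stabilizer of the sum of the members of $U$. Thus $|G_U|$ takes at most $m$ values on such sets.

The next result is the key to the paper. The difficulty is that adding a vector to $U$ can create new symmetries. We first choose a small set that keeps these symmetries under control.

**(2.2) THEOREM.** *For some positive integer $\rho\le{\rm poly}(m)$, there are $\rho$ of the subgroups $K_\omega$ with trivial intersection. In particular, ${\rm rk}(A)\le\rho$.*

**Proof.** Start with a set $B$ consisting of one pure vector. Suppose that some pure vector $u$, in a component not met by $B$, has a $G_B$-orbit of size exceeding $|B|+1$. Then
$$|G_{B\cup\{u\}}|\le(|B|+1)\,|G_B\cap G_u|<|G_B|,$$
and we adjoin $u$ to $B$. This process must stop with $|B|\le m$. At that point, every pure vector in a component not met by $B$ has a $G_B$-orbit of size at most $m+1$.

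Put $S_0=B$. As long as ${\bf C}_A(S_{j-1})>1$, choose a pure vector $u_j$ moved by this group, and let $S_j$ be the union of $S_{j-1}$ with the $G_B$-orbit of $u_j$. The component containing $u_j$ does not meet $S_{j-1}$. We arrive at a set $S_J$ with
$${\bf C}_A(S_J)=1\qquad\text{and}\qquad|S_J|\le m+(m+1)J,$$
so it suffices to bound $J$.

For $0\le j\le J$, let
$$U_j=B\cup\{u_1,\dots,u_j\}\qquad\text{and}\qquad P_j=G_B\cap G_{u_1}\cap\dots\cap G_{u_j}.$$
Then $P_j<P_{j-1}$ for $j\ge1$, because ${\bf C}_A(S_{j-1})$ lies in $P_{j-1}$ and moves $u_j$. The $u_i$ lie in different $G_B$-orbits, and so $G_{U_j}\cap G_B=P_j$. Counting the possible images of $B$ inside $U_j$, we get
$$|P_j|\le|G_{U_j}|\le(m+J)^m|P_j|.$$
It follows that $|G_{U_{j'}}|<|G_{U_j}|$ whenever $j'-j>m\log(m+J)$. Only $m$ orders are available, so $J<m\big(1+m\log(m+J)\big)$. Thus $J\le{\rm poly}(m)$. ∎

We keep this meaning of $\rho$, and we write $A_r$ for the Sylow $r$-subgroup of $A$.

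**(2.3) THEOREM.** *For each prime $r$, the group $G/{\bf C}_G(A_r)$ has an abelian subgroup of rank at most $2\rho$ and index at most $r^{m\rho^2}$.*

**Proof.** Let $Z_\omega$ be the group of linear characters of $A_r$ that are trivial on $A_r\cap K_\omega$. These groups are cyclic and are permuted transitively by $G$. Some $\rho$ of them generate ${\rm Irr}(A_r)$. The subgroup of $G$ that stabilizes each of these $\rho$ groups induces on $A_r$ an abelian group of rank at most $2\rho$. It therefore suffices to show that there are at most $r^{m\rho}$ different groups $Z_\omega$.

For $j\ge0$, write $\omega\sim_j\omega'$ if $Z_\omega^{r^j}=Z_{\omega'}^{r^j}$. These $G$-invariant equivalence relations become coarser as $j$ increases, and they are eventually universal. An element of ${\rm Irr}(A_r)$ has at most $r^\rho$ $r$-th roots, so a $\sim_j$-class is a union of at most $r^\rho$ classes of $\sim_{j-1}$. Let $j_1<\dots<j_t$ be the values of $j$ for which $\sim_j$ differs from $\sim_{j-1}$. We must show that $t\le m$.

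Fix $\omega_0$. By transitivity, we can choose $\omega_i$ that is equivalent to $\omega_0$ under $\sim_{j_i}$ but not under $\sim_{j_i-1}$. Take a pure vector $u_i\in V_{\omega_i}$, and put $U_i=\{u_0,\dots,u_i\}$.

Let $i\ge2$. Then $\omega_0,\dots,\omega_{i-1}$ lie in one $\sim_{j_i-1}$-class, and $\omega_i$ lies outside it. Hence $G_{U_i}\subseteq G_{U_{i-1}}$. On taking $r^{j_i-1}$-th powers, we see that $Z_{\omega_i}\not\subseteq Z_{\omega_0}\cdots Z_{\omega_{i-1}}$. Some element of $A_r$ therefore fixes $u_0,\dots,u_{i-1}$ and moves $u_i$. Thus $G_{U_1}>\dots>G_{U_t}$, and so $t\le m$. ∎

**(2.4) COROLLARY.** *Every $r$-subgroup of $G/{\bf C}_G(A_r)$ has rank at most ${\rm poly}(m)$. Also, $\delta(G/{\bf C}_G(A))=O(\log 2m)$.*

**Proof.** Such an $r$-subgroup $R$ has an abelian subgroup of rank at most $2\rho$ and index at most $r^{m\rho^2}$. Hence ${\rm rk}(R)\le2\rho+m\rho^2$.

By the Chermak–Delgado theorem (Theorem 1.41 of **[5]**), a group with an abelian subgroup of index $x$ has a normal abelian subgroup of index at most $x^2$. A group of order $r^e>1$ has derived length at most $1+\log e$. Therefore ${\rm dl}(R)\le2+\log(2m\rho^2)$.

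The kernel of the action of $G/{\bf C}_G(A_r)$ on $A_r/\Phi(A_r)$ is an $r$-group, and the image embeds in $GL(\rho,r)$. Thus $\delta(G/{\bf C}_G(A_r))=O(\log2m)$ for every $r$, and the result follows. ∎

## 3. Normal subgroups of symplectic type.

We say that an $r$-group $E$ has *type* $(r,s)$ if $Z={\bf Z}(E)$ is cyclic, $|E'|\le r$, and $E/Z$ is elementary abelian of order $r^{2s}$.

Suppose that $H$ acts faithfully on $W$, and that $E\triangleleft H$ has type $(r,s)$ with $s\ge1$ and is irreducible on $W$. We recall the standard facts. The group $Z$ generates a field $\mathbb F$ of endomorphisms of $W$, of order $q>r$ say, and $H$ acts $\mathbb F$-semilinearly. We have $\dim_{\mathbb F}W=r^s$ and ${\rm End}_E(W)=\mathbb F$, and the Brauer character of $E$ on $W$ vanishes off $Z$. Since $|{\bf C}_H(E)|<q$ and $|{\rm Aut}(E)|\le|Z|\cdot|GL(2s,r)|\cdot r^{2s}$, we also have
$$|H|\le q^{8s^2}.$$

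**(3.1) LEMMA.** *In this situation, $s\le\max\{31,\,2m(H,W)\}$.*

**Proof.** Assume that $s\ge32$. A maximal abelian subgroup of $E$ has rank at least $s$. We can therefore choose elementary abelian subgroups $1=B_0<B_1<\cdots$ with $|B_i|=r^i$ and $B_i\cap Z=1$, for $0\le i\le s/2$. The space $W_i={\bf C}_W(B_i)$ has dimension $r^{s-i}$, so the groups ${\bf C}_H(W_i)$ increase strictly. It suffices to show that each of them is the stabilizer of a nonzero vector.

The group $E_i={\bf C}_E(B_i)/B_i$ has type $(r,s-i)$. It acts faithfully and irreducibly on $W_i$, with endomorphism ring $\mathbb F$. Each of its nonidentity elements fixes at most $|W_i|^{1/2}$ vectors.

Let $\mathcal X$ be the set of elements of ${\bf N}_H(B_i)$ that act nontrivially on $W_i$, and let $h\in\mathcal X$. If $h$ commutes with $E_i$ on $W_i$, then it acts as a scalar and fixes only $0$. Otherwise, $h^{-1}h^x$ acts as a nonidentity element of $E_i$ for some $x\in{\bf C}_E(B_i)$. Its fixed space contains the intersection of those of $h$ and $h^x$, and so $|{\bf C}_{W_i}(h)|\le|W_i|^{3/4}$.

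Since $2^{s/2}>32s^2$, we have $|H|<|W_i|^{1/4}$. Hence some nonzero $v\in W_i$ is fixed by no member of $\mathcal X$.

Now $E_v$ meets $Z$ trivially, so it is abelian. It therefore centralizes $B_i$, and the choice of $v$ gives $E_v=B_i$. It follows that $H_v$ normalizes $B_i$, and thus $H_v={\bf C}_H(W_i)$. ∎

## 4. The orbit theorem.

Again let $G$ act faithfully and irreducibly on $V$, with $m=m(G,V)$. Given $N\triangleleft G$, choose $A$ maximal among the abelian normal subgroups of $G$ contained in $N$. Put
$$C={\bf C}_N(A)\qquad\text{and}\qquad L={\bf F}(C).$$
Every abelian normal subgroup of $G$ inside $C$ lies in $A$. In particular, ${\bf Z}(L)=A$ and ${\bf Z}({\bf F}(N))\subseteq A$. Thus $|A|$ and $|{\bf F}(N)|$ have the same prime divisors, and $p$ is not among them.

**(4.1) LEMMA.** *Let $R={\bf O}_r(L)$. For an irreducible $R$-submodule $W$ of $V$, put $E=R/{\bf C}_R(W)$, and let $R(W)$ be the preimage of ${\bf Z}(E)$ in $R$. The following hold.*

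*(a) $L'\subseteq A$, and $E$ has type $(r,s)$ with $s\le\max\{31,2m\}$.*

*(b) The subgroups $R(W)$ are normal in $C$ and conjugate in $G$, and some $\rho$ of them intersect in $A_r$.*

**Proof.** If $L$ had class $e\ge3$, then $\gamma_{e-1}(L)$ would be a noncentral abelian characteristic subgroup of $L$. This is impossible, so $L'\subseteq A$. If $R'$ had exponent $r^e$ with $e\ge2$, then the $r^{e-1}$-th powers in $R$ would generate such a subgroup. Hence $R'$ has exponent at most $r$. Since ${\bf Z}(E)$ is cyclic, $E$ has type $(r,s)$ for some $s$. The bound on $s$ follows from Lemmas 2.1 and 3.1.

Because $R'\subseteq A$, we have
$$R(W)=\{x\in R\mid[x,R]\subseteq{\bf C}_A(W)\},$$
and $C$ normalizes this subgroup. Conjugacy follows from Clifford's theorem. Finally, choose one $W$ in each of the $\rho$ components given by Theorem 2.2. The corresponding subgroups $R(W)$ intersect in ${\bf Z}(R)=A_r$. ∎

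**(4.2) THEOREM.** *Let $G$ act faithfully and irreducibly on $V$, let $m=m(G,V)$, and let $N\triangleleft G$. Suppose that $\delta_0\ge0$, and that $\delta(G/{\bf C}_G(X))\le\delta_0$ for all nonabelian chief factors $X$ of $G$ below $N$. Then*
$$\delta(N)\le\delta_0+O(\log2m)\qquad\text{and}\qquad{\rm rk}({\bf F}(N))\le{\rm poly}(m).$$

**Proof.** Let $\Lambda$ be the layer of $C$, so that $\Lambda/{\bf Z}(\Lambda)$ is a direct product of nonabelian chief factors of $G$. Let $D$ be the subgroup of $C$ that centralizes $\Lambda/{\bf Z}(\Lambda)$ and all of the groups $R/R(W)$, for all primes $r$. By Lemma 4.1,
$$\delta(C/D)\le\delta_0+O(\log2m).$$

Now $D$ centralizes $\Lambda$, $L/A$ and $A$. Hence $D'$ centralizes the generalized Fitting subgroup $\Lambda L$ of $C$, and so $D'$ is abelian. Corollary 2.4 bounds $\delta(N/C)$, and the first inequality follows.

With $R={\bf O}_r(L)$, Lemma 4.1 gives ${\rm rk}(R)\le\rho+2s\rho$. The group ${\bf O}_r(N)$ centralizes the $r$-complement of $A$, so ${\bf O}_r(N)/R$ embeds in $G/{\bf C}_G(A_r)$. The second inequality now follows from Corollary 2.4. ∎

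**Proof of Theorem E.** Apply Theorem 4.2, with $\delta_0=0$, to the group induced on each irreducible summand. ∎

## 5. From orbits to degrees.

In this section, $1<N\triangleleft G$ and $n=|{\rm cd}(G|N)|$.

**(5.1) LEMMA.** *Let $K\subseteq M\subseteq N$ be normal in $G$, where $M/K$ is abelian and complemented in $G/K$. Then the size of every $G$-orbit of nonprincipal linear characters of $M/K$ lies in ${\rm cd}(G|N)$.*

**Proof.** Such a character extends to its inertia group in $G/K$, since that group splits over $M/K$. The extension induces irreducibly. ∎

For nonabelian chief factors we use two known facts, for which see Sections 6 and 7 of **[9]**. First, a nonabelian simple group $T$ has a nonprincipal irreducible character that extends to ${\rm Aut}(T)$. Second, if $\varphi\in{\rm Irr}({\rm Aut}(T))$, then $\varphi\times\dots\times\varphi$ extends to ${\rm Aut}(T)\wr{\rm Sym}(t)$.

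**(5.2) LEMMA.** *If $X$ is a nonabelian chief factor of $G$ below $N$, then $\delta(G/{\bf C}_G(X))=O(\log2n)$.*

**Proof.** We may assume that $X=T^t\subseteq G\subseteq{\rm Aut}(T)\wr{\rm Sym}(t)$, with $T$ simple and $|{\rm cd}(G|X)|\le n$.

First we bound $t$. Let $\theta\in{\rm Irr}(T)$ be nonprincipal and extendible to ${\rm Aut}(T)$. Let $G_j$ be the stabilizer of the set of the first $j$ factors. The character of $X$ that is $\theta$ on those factors and principal on the others extends to its inertia group $G_j$. Hence
$$a_j=\theta(1)^j|G:G_j|\in{\rm cd}(G|X)\qquad(1\le j\le t).$$
Setting $a_0=1$, we have $a_{j+1}\le t\theta(1)a_j$ and $a_t=\theta(1)^t$. The sequence can reach a new maximum at most $n$ times, so $\theta(1)^t\le(t\theta(1))^n$. Thus $t\le n(1+\log t)$, and $t\le{\rm poly}(n)$.

Next we consider $T$. Let $\theta\in{\rm Irr}(T)$ be any nonprincipal character, and let $\varphi\in{\rm Irr}({\rm Aut}(T))$ lie over it. Extend $\varphi\times\dots\times\varphi$ to the wreath product, and take an irreducible constituent of its restriction to $G$. This gives a member of ${\rm cd}(G|X)$ between $\theta(1)^t$ and $(|{\rm Out}(T)|\theta(1))^t$. Therefore a sequence of nonlinear degrees of $T$, each more than $|{\rm Out}(T)|$ times the preceding one, has at most $n$ terms.

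If $T={\rm Alt}(d)$ with $d\ge7$, the degrees $\binom{d-1}{i}$ for $1\le i<d/3$ form such a sequence. Hence $d\le3n+3$.

Suppose that $T$ is a classical group over $GF(q)$, with a $BN$-pair of rank $\ell\ge10$. Its Weyl group has order at most $(2\ell)^\ell$, and $|{\rm Out}(T)|\le q^\ell$. Fix a flag of totally singular subspaces of dimensions $1,2,\dots,\lfloor\ell/2\rfloor$ in the natural module. (In the linear case, any subspaces will do.) Let $P_i$ be the stabilizer of its first $i$ terms. Then $|P_{i-1}:P_i|\ge q^{\ell/2}$.

By the Bruhat decomposition, $(1_{P_i})^T$ has at most $(2\ell)^\ell$ irreducible constituents, counting multiplicities. The largest of their degrees, $d_i$, thus satisfies
$$|T:P_i|/(2\ell)^\ell\le d_i\le|T:P_i|.$$
With $e=\lceil2\log(2\ell)\rceil+3$, we get $d_{i+e}>q^\ell d_i$. Hence $\lfloor\ell/(2e)\rfloor\le n$, and $\ell\le{\rm poly}(n)$.

The remaining simple groups have faithful representations of bounded degree. In all cases, therefore, $T$ has a faithful representation of degree at most ${\rm poly}(n)$ over some finite field. Also, ${\rm Out}(T)$ is solvable of derived length at most $3$. We conclude that
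$$\delta(G)\le\delta(T)+3+\delta({\rm Sym}(t))=O(\log2n).\qquad∎$$

We shall use Gaschütz's theory in the following form. (See Section III.4 of **[3]**.) Let $K\triangleleft G$ be solvable, and put $\Phi=K\cap\Phi(G)$. Then ${\bf F}(K)/\Phi$ is a direct product of abelian minimal normal subgroups of $G/\Phi$. This group and each of these factors are complemented in $G/\Phi$, and the centralizer of ${\bf F}(K)/\Phi$ in $K$ is ${\bf F}(K)$.

**Proof of Theorem A.** Let $X$ run over the chief factors of $G$ below $N$ that are nonabelian or complemented, and put $K=\bigcap{\bf C}_N(X)$. No chief factor of $G$ below $K$ is nonabelian, so $K$ is solvable. The facts just quoted then give $K={\bf F}(K)\subseteq{\bf F}(N)$. It thus suffices to show that $\delta(N/{\bf C}_N(X))=O(\log2n)$ for each $X$.

If $X$ is nonabelian, this follows from Lemma 5.2. If $X$ is abelian, then $G/{\bf C}_G(X)$ acts faithfully and irreducibly on ${\rm Irr}(X)$, with at most $n$ orbit sizes on nonzero vectors by Lemma 5.1. Apply Theorem 4.2 to the image of $N$, taking $\delta_0$ from Lemma 5.2. ∎

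**(5.3) LEMMA.** *If $N$ is solvable, then ${\bf F}(N)$ is the intersection of the centralizers in $N$ of at most $n$ complemented chief factors of $G$, all lying below ${\bf F}(N)$.*

**Proof.** Write ${\bf F}(N)/(N\cap\Phi(G))$ as a direct product of chief factors. Among them, choose a minimal collection $X_1,\dots,X_t$ whose common centralizer in $N$ is ${\bf F}(N)$. For each $i$, some element of $N$ centralizes all $X_j$ with $j\ne i$ and moves some $\lambda_i\in{\rm Irr}(X_i)$. The stabilizers of the characters $\lambda_1\lambda_2\cdots\lambda_i$ then decrease strictly. Lemma 5.1 gives $t\le n$. ∎

**Proof of Theorem B.** Put $\overline N=N/{\bf F}(N)$, which we may assume is nontrivial. With $X_i$ as in Lemma 5.3, the group ${\bf F}(\overline N)$ embeds in the direct product of the groups ${\bf F}(N/{\bf C}_N(X_i))$. By Lemma 5.1 and Theorem 4.2, its rank $d$ is at most ${\rm poly}(n)$.

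Now apply Lemma 5.3 to $\overline N\triangleleft G/{\bf F}(N)$. It shows that $\overline N/{\bf F}(\overline N)$ embeds in a product of at most $n$ groups $GL(d,r)$, with $r$ prime.

An $r$-subgroup of $GL(d,r)$ has order at most $r^{d^2}$. For a prime $p\ne r$, a $p$-subgroup is monomial over the algebraic closure, so it has an abelian subgroup of rank at most $d$ and index at most $p^d$. Finally, a solvable group whose Sylow subgroups have $e$ generators has $e+1$ generators **[8]**. Hence ${\rm rk}(\overline N)\le{\rm poly}(n)$. ∎

## 6. The $p$-parts of stabilizers.

We now prepare for Theorem C. Recall that our modules have characteristic $p$. Write $\nu(x)$ for the exponent of $p$ in the integer $x$, and put $\nu(X)=\nu(|X|)$ for a finite group or set $X$.

**(6.1) LEMMA.** *Let $H$ act irreducibly on $V$, with $m(H,V)\le k$. Suppose that $V=\bigoplus_{\omega\in\Omega}V_\omega$, where $H$ permutes the nonzero summands $V_\omega$.*

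*(a) The number $\nu(H_\Delta)$ takes at most $k$ values as $\Delta$ runs over the nonempty subsets of $\Omega$.*

*(b) $\nu(\Omega)<k$.*

*(c) If $R\triangleleft H$, then each $R$-homogeneous component $U$ of $V$ contains an irreducible $R$-submodule $W$ such that $H_W$ contains a Sylow $p$-subgroup of $H_U$. In particular, $\nu(|H:H_W|)<k$.*

**Proof.** Let $Q$ be a Sylow $p$-subgroup of $H_\Delta$. In each $Q$-orbit on $\Delta$, choose a point $\omega$ and a nonzero $Q_\omega$-fixed vector of $V_\omega$. Let $v$ be the sum of all the distinct $Q$-images of these vectors. Its support is $\Delta$, so $Q\subseteq H_v\subseteq H_\Delta$. This proves (a).

Let $Q_0$ be a Sylow $p$-subgroup of $H_\omega$. For $0\le i\le\nu(\Omega)$, choose a $p$-group $Q_i\supseteq Q_0$ with $|Q_i:Q_0|=p^i$, and let $\Delta$ be the $Q_i$-orbit of $\omega$. Since $|\Delta|=p^i$, no $p$-subgroup of $H_\Delta$ has order exceeding $p^i|Q_0|$. Thus $\nu(H_\Delta)=i+\nu(Q_0)$, and (b) follows from (a).

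The number of irreducible $R$-submodules of $U$ is congruent to $1$ modulo $p$. A Sylow $p$-subgroup of $H_U$ therefore stabilizes one of them, and (c) follows from (b). ∎

**(6.2) LEMMA.** *Let $X$ act on a set $\Sigma$, and write $|\Sigma|=2^w$. Let $b$ and $e$ be positive integers with $\nu(X)\ge b$ and $w>2bp^b\log|X|$. Suppose that the fixed set $\Sigma^Q$ of each $p$-subgroup $Q$ of order at most $p^b$ satisfies*
$$w/|Q|\le\log|\Sigma^Q|\le p^ew/|Q|.$$
*Then $\nu(X_\sigma)$ takes at least $\lfloor b/(e+1)\rfloor$ values on the points $\sigma$ not fixed by $X$.*

**Proof.** Suppose that $i\ge0$ and $i+e+1\le b$, and let $Q$ have order $p^i$. There are at most $|X|^b<2^{w/(2p^i)}$ subgroups of order $p^{i+e+1}$, and each fixes at most $2^{w/(2p^i)}$ points. Some $\sigma\in\Sigma^Q$ is therefore fixed by none of them, and then $i\le\nu(X_\sigma)\le i+e$. Now let $i$ run over multiples of $e+1$. ∎

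We apply this count in two situations.

**(6.3) LEMMA.** *Let $X$ be a solvable primitive permutation group of degree $r^a$, with $r$ prime. Suppose that $\nu(X_\Delta)$ takes at most $k$ values on nonempty sets $\Delta$ of points. Then $\nu(X)\le{\rm poly}(k+a)$.*

**Proof.** Put $b=2(k+1)$. We may assume that $\nu(X)\ge b$. Since $X\subseteq AGL(a,r)$, we have $|X|\le r^{a(a+1)}$, and so it suffices to bound $\log_pr$. We may thus assume that $r\ge p^b$.

A nonidentity element of $X$ fixes at most $r^{a-1}$ points. A subgroup $Q$ of order at most $p^b$ therefore has between $r^a/|Q|$ and $2r^a/|Q|$ orbits. Apply Lemma 6.2 to the set of all subsets, with $w=r^a$ and $e=1$. Its conclusion contradicts our hypothesis, so we must have
$$r^a\le2bp^b\,a(a+1)\log r.$$
This gives $\log_pr\le{\rm poly}(k+a)$. ∎

The next proof uses the familiar Hall–Higman method of studying a module through its endomorphism algebra.

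**(6.4) LEMMA.** *Let $H$, $E$, $Z$ and $W$ be as in Section 3, with $m(H,W)\le k$. Then $\nu({\bf C}_H(Z))\le{\rm poly}(k)$.*

**Proof.** A $p$-element that centralizes $Z$ and $E/Z$ centralizes $E$, so it is a scalar and hence trivial. The $p$-subgroups of ${\bf C}_H(Z)$ therefore embed in $GL(2s,r)$. Since $s\le{\rm poly}(k)$ by Lemma 3.1, it suffices to bound $\log_pr$.

Put $e=2s+1$ and $b=(k+1)(e+1)$. We may assume that $\nu(H)\ge b$ and $r\ge sp^{2b}$. We shall verify the fixed point hypothesis of Lemma 6.2 for $\Sigma=W$, where $w=r^s\log q$. Since $|H|\le q^{8s^2}$, that lemma will then force $r^s\le16bp^bs^2$, which is enough.

Let $Q$ be a $p$-subgroup of order at most $p^b$. The inequality $\log|W^Q|\ge w/|Q|$ holds because the $Q$-module $W$ embeds in the injective hull of its socle $W^Q$.

For the upper bound, put $Q_0={\bf C}_Q(Z)$. The group $Q/Q_0$ acts faithfully on $\mathbb F$, so Galois descent gives
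$$|W^Q|=|W^{Q_0}|^{1/|Q:Q_0|}.$$
As a $p$-subgroup of $GL(2s,r)$, the group $Q_0$ has an abelian subgroup $Q_1$ of index at most $p^{2s}$. It thus suffices to prove that $\dim_{\mathbb F}W^{Q_1}\le2r^s/|Q_1|$.

Write the symplectic space $E/Z$ as an orthogonal sum of minimal nondegenerate $Q_1$-submodules $U_1,\dots,U_t$, where $t\le s$. Each $U_j$ is irreducible or is a sum of two mutually dual irreducible modules. Hence $Y_j=Q_1/{\bf C}_{Q_1}(U_j)$ is cyclic and acts semiregularly on the nonzero vectors of $U_j$.

The preimages of the $U_j$ in $E$ span commuting full matrix algebras ${\rm End}_{\mathbb F}(W_j)$, and $W=\bigotimes W_j$, with $\dim W_j=|U_j|^{1/2}\ge r$. Since $\mathbb F^\times$ is a $p'$-group, the action of $Y_j$ on ${\rm End}_{\mathbb F}(W_j)$ comes from a linear action on $W_j$. For the same reason, $Q_1$ acts on $W$ by the tensor product of these actions.

Now ${\rm End}_{\mathbb F}(W_j)$ is a direct sum of lines that $Y_j$ permutes as it does the vectors of $U_j$. It is therefore the sum of a trivial module of dimension $1$ and a free module. If a module $M$ is not free, then neither is $M\otimes M^*$, because $M$ is a summand of $M\otimes M^*\otimes M$. It follows that $W_j$ has at most one nonfree indecomposable summand. As $Y_j$ is cyclic, $W_j$ has a free summand of codimension less than $p^b$.

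The tensor product of these free summands is free for $\prod Y_j$, and hence for $Q_1$. Its codimension in $W$ is at most $sp^br^{s-1}$. Therefore
$$\dim_{\mathbb F}W^{Q_1}\le r^s/|Q_1|+sp^br^{s-1}\le2r^s/|Q_1|.\qquad∎$$

## 7. The reduction to $p$-groups.

Orbit sizes alone do not bound $\nu(H)$ for an irreducible solvable linear group $H$, as the transitive groups $\Gamma L(1,p^f)$ show. We must use the character degrees of $H$ as well.

**(7.1) THEOREM.** *Let a solvable group $H$ act faithfully and irreducibly on $V$, in characteristic $p$. If $m(H,V)\le k$ and $|{\rm cd}(H)|\le k$, then $\nu(H)\le{\rm poly}(k)$.*

**Proof.** Assume that $H>1$, and put $F={\bf F}(H)$. This is a $p'$-group, and its rank is at most ${\rm poly}(k)$ by Theorem 4.2. By Lemma 5.3, the group $H/F$ is a subdirect product of at most $k$ irreducible linear groups, each of degree at most ${\rm rk}(F)$.

Mal'cev's theorem says that a completely reducible solvable linear group of degree $x$ has an abelian normal subgroup of index at most $x!\,(x^2(x^2)!)^x$. (See 3.5 of **[11]**.) Thus $H/F$ has an abelian normal subgroup of index at most $2^{{\rm poly}(k)}$. Let $P/F$ be its Sylow $p$-subgroup. Then $P\triangleleft H$, and
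$$d=\nu(|H:P|)\le{\rm poly}(k).$$
The abelian group $P/F$ has rank at most ${\rm poly}(k)$ by Theorem B. It therefore suffices to bound the order of a $p$-element $y\in P$.

Define $A$, $C$ and $L$ as in Section 4, with $G=N=H$, and let $\Omega$ index the $A$-homogeneous components. By a *bounded power* of $y$ we mean an element $y^{p^e}$ with $e\le{\rm poly}(k)$. We shall replace $y$ by a bounded power a fixed number of times, and arrive at the identity.

*Step 1. A bounded power of $y$ acts trivially on $\Omega$.*

The number of $F$-orbits in a $P$-orbit is a power of $p$ dividing $|\Omega|$. By Lemma 6.1(b), we may thus assume that $y$ stabilizes each $F$-orbit $\Gamma$. Since $p$ does not divide $|\Gamma|$, the element $y$ fixes some $\omega\in\Gamma$.

Choose an unrefinable chain of subgroups
$$H_\omega=H_0<H_1<\dots<H_t=FH_\omega,$$
and put $F_j=F\cap H_j$, so that $H_j=F_jH_0$. Because $F_j$ is nilpotent and $H_{j-1}$ is maximal in $H_j$, we have $F_{j-1}\triangleleft H_j$, and $F_j/F_{j-1}$ is a chief factor of $H_j$. Its order is $r^a$ for some prime $r$, with $a\le{\rm rk}(F)$.

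The group $H_j$ acts primitively on the cosets of $H_{j-1}$, and $y$ acts on them as it does on $F_j/F_{j-1}$. These cosets correspond to the translates of the block $\omega H_{j-1}$ inside the block $\omega H_j$. If $\Delta$ is a nonempty union of such translates, then $H_\Delta\subseteq H_j$. By Lemma 6.1(a), therefore, Lemma 6.3 applies to this primitive action.

It follows that a single bounded power $z$ of $y$ centralizes all of the factors $F_j/F_{j-1}$. By coprime action, $F=F_0{\bf C}_F(z)$, and so $z$ fixes $\Gamma$ pointwise. The bound does not depend on $\Gamma$, and this completes Step 1.

*Step 2. A bounded power of $y$ centralizes $A$.*

Fix $\omega\in\Omega$. By Lemma 6.1(c), there is an irreducible $A$-submodule $W\subseteq V_\omega$ whose stabilizer $J$ contains a Sylow $p$-subgroup $Q$ of $H_\omega$. Identify $W$ with the field $\mathbb F$ generated by $A/K_\omega$, choosing a $Q$-fixed vector as $1$. Then $J$ acts semilinearly, and $Q$ induces a cyclic group of field automorphisms, of order $p^e$ say.

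We shall show that $e\le d+k+k^2$. This will suffice, since $y$ now lies in all of the conjugate groups $H_\omega$, and the $K_\omega$ intersect trivially.

For $0\le i\le e$, let $\mathbb F_i$ be the fixed field of the subgroup of index $p^i$ in this cyclic group. For $i\ge1$, choose a prime divisor $r_i$ of
$$(|\mathbb F_i|-1)/(|\mathbb F_{i-1}|-1).$$
This quotient is congruent to $p$ modulo $|\mathbb F_{i-1}|-1$, so $r_i$ does not divide $|\mathbb F_{i-1}|-1$. Let $z_i\in\mathbb F^\times$ have order $r_i$. Then $z_i\in\mathbb F_i-\mathbb F_{i-1}$, and its $Q$-orbit has size $p^i$.

Suppose first that $r_i$ divides $|A|$. Then $A/K_\omega$ has a linear character $\alpha$ of order $r_i$, and $|Q:Q_\alpha|=p^i$. Since $Q$ stabilizes $\langle\alpha\rangle$, it normalizes $H_\alpha$. Hence
$$i\le\nu(|H:H_\alpha|)\le\nu(|H:Q_\alpha|)=i+\nu(\Omega)<i+k.$$
As $\alpha$ is linear of $p'$-order, some irreducible character of $H_\alpha$ over $\alpha$ has $p'$-degree, by Lemma 5.2 of **[6]**. It induces to a character $\chi\in{\rm Irr}(H)$ with $i\le\nu(\chi(1))<i+k$. This case therefore occurs for at most $k^2$ values of $i$.

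Now suppose that $r_i$ does not divide $|A|$, and that $i>d$. Then $r_i$ does not divide $|P|$, since $|A|$ and $|F|$ have the same prime divisors. Let $\overline J$ be the group induced by $J$ on $W$, and let $S=\overline J\cap\mathbb F^\times$.

If $z_i\in S$, then $\langle z_i\rangle$ and the image of $J\cap P$ are normal subgroups of $\overline J$ of coprime orders. Thus $Q\cap P$ fixes $z_i$, which is impossible because $|Q:Q\cap P|\le p^d<p^i$. Hence $\langle z_i\rangle\cap S=1$, and the coset $z_iS$ has exactly $p^i$ images under $Q$.

The cosets of $S$ in $\mathbb F^\times$ are the $S$-orbits on nonzero vectors, and they have $p'$-size. They are permuted by the cyclic group $\overline J/S$, whose Sylow $p$-subgroup is the image of $Q$. The size of the $J$-orbit of the vector $z_i$ thus has $p$-part $p^i$. By Lemma 2.1, this case occurs for at most $k$ values of $i$. We conclude that $e\le d+k+k^2$.

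*Step 3. A bounded power of $y$ is trivial.*

We may now assume that $y$ lies in $M=P\cap C\triangleleft H$. Note that $M/L$ is a $p$-group. Let $R={\bf O}_r(L)$. By Lemma 6.1(c), choose an irreducible $R$-submodule $W$ whose stabilizer $J$ satisfies $\nu(|H:J|)<k$. Since $M$ is normal, we also have $\nu(|M:M\cap J|)<k$.

Let $E=R/{\bf C}_R(W)$, and suppose that $R(W)<R$. A $p$-element of $M\cap J$ centralizes $E'\ne1$, and so by coprimeness it centralizes the cyclic $r$-group ${\bf Z}(E)$. By Lemmas 2.1 and 6.4, a Sylow $p$-subgroup of $M\cap J$ therefore induces a group of order at most $p^{{\rm poly}(k)}$ on $W$, and hence on $E/{\bf Z}(E)\cong R/R(W)$.

Since $L$ centralizes $R/R(W)$, the group that $M$ induces on $R/R(W)$ is a $p$-group. We have shown that its order is at most $p^{{\rm poly}(k)}$. By Lemma 4.1(b), the same bound holds for all $W$, and it does not depend on $r$.

A bounded power $z$ of $y$ thus centralizes $L/A$ as well as $A$. It then centralizes the $p'$-group $L={\bf F}(C)$. Since $C$ is solvable, we get $z\in L$, and so $z=1$. ∎

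**Proof of Theorem C.** We may assume that ${\bf O}_{p'}(G)=1<G$, so that $F={\bf F}(G)={\bf O}_p(G)$. By Lemma 5.3 with $N=G$, the group $G/F$ embeds in a direct product of at most $k$ groups $G/{\bf C}_G(X)$, where each $X$ is a complemented chief factor of $p$-power order. By Lemma 5.1, Theorem 7.1 applies to the action of each of these groups on ${\rm Irr}(X)$. Hence $a=\nu(|G:F|)\le{\rm poly}(k)$.

Let $\theta\in{\rm Irr}(F)$, and let $\chi\in{\rm Irr}(G)$ lie over $\theta$. Then $\chi(1)/\theta(1)$ divides $|G:F|$, by Corollary 11.29 of **[4]**. Thus $\theta(1)$ is the $p$-part of $\chi(1)$ divided by one of $1,p,\dots,p^a$. It follows that $|{\rm cd}(F)|\le k(a+1)$. ∎

**Proof of Corollary D.** Each subgroup ${\bf O}_p(G)$ embeds in ${\bf O}_{p',p}(G)/{\bf O}_{p'}(G)$, so Theorem C gives ${\rm dl}({\bf F}(G))\le g((2k)^c)$. Theorem A gives ${\rm dl}(G/{\bf F}(G))\le c\log(2k)$. Adding these yields the stated inequality. If $g(k)=O(\log2k)$, then its right side is also $O(\log2k)$. The converse implication is immediate. ∎
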